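\documentclass[reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\wt}[1]{^{\langle #1\rangle}}
\newcommand{\itlog}{\operatorname{itlog}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand\epsilon{\varepsilon}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
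\newtheorem{definition}[theorem]{Definition}

\title[Logarithms of Horn Maps]{Logarithms of Horn Maps, and Two Questions of Aschenbrenner and Bergweiler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be meromorphic in the plane, tangent to the identity at $0$, and not a M\"obius transformation. We show that the iterative logarithm of $f$ and every divergent fractional iterate of $f$ are differentially transcendental over the ring of convergent power series, and even over a larger ring of Gevrey series. This persists when the $n$th coefficient is multiplied by a real power of $n!$, as long as the series remains divergent. In particular, the ordinary generating function of the Shadrin--Zvonkine sequence is differentially transcendental.
\end{abstract}

\maketitle

\noindent
The rational numbers $c_1,c_2,c_3,\dots$ which begin
\begin{equation}\label{eq:S}\tag{S}
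0,\ 1,\ -\frac12,\ \frac12,\ -\frac23,\ \frac{11}{12},\ -\frac34,\ -\frac{11}{6},\ \frac{29}{4},\ \frac{493}{12},\ \dots
\end{equation}
govern a change of variables used by Shadrin and Zvonkine \cite{SZ} in their work on Hurwitz numbers. Aschenbrenner \cite{A} proved a conjecture from \cite{SZ} by identifying the exponential generating function (egf) $\sum c_nz^n/n!$ with the \emph{iterative logarithm} of $e^z-1$. He also proved that the iterative logarithm $f_*$ of a series $f$ satisfies an algebraic differential equation (ADE) over $\C[z]$ exactly when the generic iterate of $f$ does \cite[Theorem~6.2]{A}. This established a statement of Boshernitzan and Rubel \cite{BR}, and implies that the egf of \eqref{eq:S} satisfies no ADE over $\C[z]$. He suggested that the same is true of the ordinary generating function (ogf) $\sum c_nz^n$.

The strongest later results known to us are due to Aschenbrenner and Bergweiler \cite{AB}. For non-linear entire $f$ they show that $f_*$ satisfies no ADE with entire coefficients. They can allow coefficients in the ring $\C\{z\}$ of convergent power series if $f$ has finitely many singular values, each equal to $0$ or in a Leau domain at $0$; this covers $e^z-1$. They leave two questions open.
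\begin{enumerate}
\item Is $f_*$ differentially transcendental over $\C\{z\}$ for every transcendental entire $f$ tangent to the identity at $0$?
\item Is the ogf of \eqref{eq:S} differentially transcendental over $\C[z]$, or over $\C\{z\}$?
\end{enumerate}
Results like the one asked for in (2) were obtained by Klazar \cite{Klazar} for the Bell numbers, and by Bostan, Di Vizio and Raschel \cite{BDR} for many related sequences. Their proofs start from a linear difference equation for the ogf, and we know of no such equation for \eqref{eq:S}.

We answer both questions affirmatively, as special cases of Theorem~\ref{thm:main}. That theorem covers all meromorphic $f$ other than M\"obius transformations, allows divergent coefficients in the ADE, and applies to individual fractional iterates. For example, \emph{the series $\sum c_nz^n/(n!)^r$, where $r$ ranges over the real numbers less than $2$, are differentially independent over $\C\{z\}$.} Also, \emph{the formal compositional square root of $e^z-1$ satisfies no ADE over $\C\{z\}$.}

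The guiding idea comes from \'Ecalle's theory of resurgence \cite{Ecalle}: the alien derivatives of a solution of a differential equation satisfy the linearized equation. (See \cite[Section~31]{Sauzin}, and \cite{Borinsky} for a combinatorial version.) It is also \'Ecalle's discovery that the alien derivatives attached to a parabolic germ are encoded by the iterative logarithms of its \emph{horn maps.} Casale \cite{Casale} classified the germs with non-trivial $D$-envelope. The special case of our local Theorem~\ref{thm:local} which concerns $f_*$ itself and convergent coefficients is close to these works, and we claim no novelty for it. What we add is the passage to factorial weights and Gevrey coefficients, the treatment of fractional iterates, and the verification of the local hypothesis for all the functions $f$ above.

We state the main theorem in Section~\ref{sec:main}. Rather than quote the general theory of resurgence, we develop the small part that we need from standard facts about hyperfunctions, which are recalled in Section~\ref{sec:hyper}. Section~\ref{sec:stokes} gives a criterion for differential transcendence, and Section~\ref{sec:weights} shows that it is insensitive to factorial weights. In Section~\ref{sec:horn} we prove that the iterative logarithm of a horn map of $f$ is never rational. The proof is completed in Section~\ref{sec:proof}, and in Section~\ref{sec:SZ} we come back to \eqref{eq:S}.

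\subsubsection*{Notations and conventions}
We put $\N=\{0,1,2,\dots\}$, and $m$ is always an indeterminate. A family of power series is \textbf{differentially independent} over a differential subring $E$ of $\C[[z]]$ if its members and all their derivatives are algebraically independent over $E$. For a single series we say \textbf{differentially transcendental}; the opposite is \textbf{differentially algebraic}.

\section{The Main Theorem}\label{sec:main}

\noindent
A series $f\in z+z^2\C[[z]]$ is called \textbf{unitary.} We recall from \cite[Section~5]{A} that there is a unique $f^{[m]}\in\C[m][[z]]$ which specializes to the $n$th iterate of $f$ at $m=n$, for all $n\in\Z$. Specializing $m$ to $a\in\C$ gives the fractional iterate $f^{[a]}$. The iterative logarithm $f_*=\itlog(f)\in z^2\C[[z]]$ is the value of $\partial_mf^{[m]}$ at $m=0$, and
\begin{equation}\label{eq:Jab}
\partial_m f^{[m]}=f_*\cdot (f^{[m]})'=f_*\circ f^{[m]},\qquad
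f^{[m]}=\sum_{j\geq0}\frac{m^j}{j!}\Big(f_*\frac{d}{dz}\Big)^jz.
\end{equation}
For $F=\sum F_nz^n\in\C[[z]]$ and $s\in\R$ we set
$$F\wt{s}:=\sum_{n\geq0}(n!)^sF_nz^n.$$
Thus if $F$ is the egf of a sequence, then $F\wt1$ is its ogf. For real $\kappa>0$ let
$$\cG_\kappa:=\big\{F:\abs{F_n}^{1/n}=O(n^\kappa)\big\},\qquad
\cE_\kappa:=\big\{F:\abs{F_n}^{1/n}=o(n^\kappa)\big\}.$$
Both are differential subrings of $\C[[z]]$; the first is the ring of Gevrey series of order $\kappa$. For $0<\kappa<\kappa'$ we have $\C\{z\}\subseteq\cE_\kappa\subseteq\cG_\kappa\subseteq\cE_{\kappa'}$.

\begin{theorem}\label{thm:main}
Let $f$ be meromorphic in $\C$ and not a M\"obius transformation, with Taylor series $z+bz^{p+1}+\cdots$ at $0$, where $p\geq1$ and $b\neq0$. Let $g$ be one of the following:
\begin{enumerate}
\item the iterative logarithm $f_*$;
\item a fractional iterate $f^{[a]}$ with $a\in\C\setminus\Q$;
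\item a divergent fractional iterate $f^{[a]}$ with $a\in\Q$.
\end{enumerate}
Then for every real $s>-1/p$, the series $g\wt{s}$ lies in $\cG_{s+1/p}$ and is differentially transcendental over $\cE_{s+1/p}$.
\end{theorem}

Since $g\wt s\in\cG_{s+1/p}$, the $o$ in the definition of the coefficient ring cannot be replaced by $O$. The range of $s$ is also optimal, because $g\wt s$ converges for $s\leq-1/p$. M\"obius transformations have to be excluded, as $\itlog(z/(1-bz))=bz^2$.

In the next two corollaries $f$ and $g$ are as in the theorem.

\begin{cor}\label{cor:indep}
The family $(g\wt s)_{s>-1/p}$ is differentially independent over $\C\{z\}$.
\end{cor}

\begin{proof}
If $-1/p<s_1<\dots<s_n$, then $\cE_{s_n+1/p}$ contains $\C\{z\}$ and $g\wt{s_i}$ for $i<n$. Now use induction on $n$.
\end{proof}

The second one strengthens, for these $f$, the total incoherence of \cite[Corollary~6.3]{A}.

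\begin{cor}
A non-zero differential polynomial $P$ over $\cE_{1/p}$ vanishes at $f^{[a]}$ for only finitely many $a\in\C$.
\end{cor}

\begin{proof}
The series $P(f^{[m]})\in\C[m][[z]]$ is non-zero, since $P(f^{[\sqrt2]})\neq0$.
\end{proof}

\section{Hyperfunctions and Borel Transforms}\label{sec:hyper}

\noindent
For $p>1$ the Borel transforms that we meet may have essential singularities. For this reason we take their boundary values in the sense of hyperfunctions.

\subsection*{Hyperfunctions}
A hyperfunction on an open interval $I$ is a formal difference $u(t)=M(t+i0)-M(t-i0)$. Here $M$ is holomorphic in $V\setminus I$ for a complex neighborhood $V$ of $I$, and $u=0$ if and only if $M$ extends holomorphically across $I$. We call $u$ \textbf{upper} at $t_0$ if the restriction of $M$ to the lower half-plane continues holomorphically across $t_0$, so that near $t_0$, $u$ is a boundary value from above. We define \textbf{lower} symmetrically. We use the following standard facts; see \cite{Kaneko}.

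\begin{itemize}
\item[(H1)] Hyperfunctions form a flabby sheaf which contains the distributions. They can be differentiated, multiplied by real-analytic functions, and pulled back by increasing real-analytic diffeomorphisms. These operations preserve being upper and being lower. Real-analytic functions are both upper and lower.
\item[(H2)] If $u$ is upper throughout $I$, or lower throughout $I$, and vanishes on a non-empty open subinterval, then $u=0$.
\item[(H3)] The hyperfunctions on $\R$ with support bounded below form a commutative $\C$-algebra $\cB$ under convolution, whose unit is the Dirac measure $\delta_0$. The support of $u*v$ lies in the sum of the supports, and
$$(u*v)'=u'*v,\qquad t(u*v)=(tu)*v+u*(tv).$$
If $u$ is upper outside $\{\omega\}$ and $v$ is upper outside $\{\omega'\}$, then $u*v$ is upper outside $\{\omega+\omega'\}$, and likewise for ``lower.''
\end{itemize}
The last assertion is the usual estimate for the singular spectrum of a convolution.

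\begin{definition}
A \textbf{lateral pair at $\omega\in\R$} is a pair $u=(u^+,u^-)$ of hyperfunctions on $\R$, supported in $[\omega,\infty)$ and equal in a neighborhood of $\omega$, such that $u^+$ is upper and $u^-$ is lower on $(\omega,\infty)$. These pairs form a vector space $\cR_\omega$.
\end{definition}

By (H2), if $0\neq u\in\cR_\omega$, then $\omega$ belongs to the support of both $u^+$ and $u^-$. By (H3) and the identity
$$u^+*v^+-u^-*v^-=(u^+-u^-)*v^++u^-*(v^+-v^-),$$
componentwise convolution maps $\cR_\omega\times\cR_{\omega'}$ into $\cR_{\omega+\omega'}$.

\subsection*{The Laplace transform}
Call a function $U$ \textbf{subexponential} on an open interval of directions if, for $\arg x$ in any compact subinterval and $\abs x$ large, $U$ is holomorphic and $\abs{U(x)}\leq e^{o(\abs x)}$. If $U$ is subexponential on $(-\frac\pi2,\frac\pi2)$, put
\begin{equation}\label{eq:major}
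M(\zeta):=\frac1{2\pi i}\int_{x_0}^{\infty e^{i\theta}}e^{x\zeta}U(x)\,dx\qquad
\Big(\frac\pi2-\theta<\arg\zeta<\frac{3\pi}2-\theta\Big),
\end{equation}
where $x_0>0$ is large. Letting $\theta$ vary in $(-\frac\pi2,\frac\pi2)$ defines $M$ on $\C\setminus[0,\infty)$. The resulting hyperfunction $\cL^{-1}U$ is supported in $[0,\infty)$, does not depend on $x_0$, and is linear in $U$. Multiplying $U$ by $e^{-cx}$, $c\geq0$, translates it by $c$. The inversion theory of the Laplace transform \cite{Komatsu} gives the following, for $c\geq0$.

\begin{itemize}
\item[(L1)] $\cL^{-1}U$ vanishes on $(-\infty,c)$ if and only if $\abs{U(x)}\leq e^{-cx+o(x)}$ for real $x\to+\infty$.
\item[(L2)] If $u$ has compact support in $[c,\infty)$, then $\cL u(x):=\int e^{-xt}u(t)\,dt$ is entire, $\abs{\cL u(x)}\leq e^{-c\re x+o(\abs x)}$ for $\re x\geq0$, and $\cL^{-1}\cL u=u$. The map $\cL$ turns convolutions into products, and $\cL(u')=x\cL u$, $\cL(tu)=-(\cL u)'$.
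\end{itemize}

We say that $U$ is \textbf{exponentially small} if $U(x)=O(e^{-\delta x})$ for some $\delta>0$ as $x\to+\infty$ in $\R$. Let $\cU$ be the algebra of pairs $U=(U_+,U_-)$ such that $U_+$ is subexponential on $(-\frac{3\pi}2,\frac\pi2)$, $U_-$ is subexponential on $(-\frac\pi2,\frac{3\pi}2)$, and $U_+-U_-$ is exponentially small.

\begin{lemma}\label{lem:pairs}
Let $U\in\cU$ and $k\in\N$. Then $\cL^{-1}(e^{-kx}U)$, taken componentwise, lies in $\cR_k$. It is non-zero if $U_-$ is not exponentially small.
\end{lemma}

\begin{proof}
We may assume $k=0$. For $U_+$ we can decrease $\theta$ in \eqref{eq:major} to $-\frac{3\pi}4$. This continues $M$ from the lower half-plane across $(0,\infty)$, so $\cL^{-1}U_+$ is upper there. Symmetrically, $\cL^{-1}U_-$ is lower there. The rest follows from (L1).
\end{proof}

\subsection*{The Borel transform}
Fix $\kappa>0$. For $F\in\cG_\kappa$ the series
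$$\mathrm B_\kappa F:=F_0\,\delta_0+\sum_{n\geq1}F_n\frac{t_+^{\kappa n-1}}{\Gamma(\kappa n)}$$
defines a measure in a neighborhood of $0$; here $t_+^c$ is $t^c$ for $t>0$ and $0$ otherwise. By Euler's beta integral, $\mathrm B_\kappa(FG)=\mathrm B_\kappa F*\mathrm B_\kappa G$ near $0$. Put
$$\vartheta F:=zF'\quad(F\in\C[[z]]),\qquad \vartheta u:=\kappa^{-1}(tu)'\quad(u\in\cB).$$
The second operator is a derivation of $\cB$ by (H3), it preserves each $\cR_\omega$, and $\mathrm B_\kappa\vartheta F=\vartheta\,\mathrm B_\kappa F$.

Let $\cA_\kappa$ be the set of those $F\in\cG_\kappa$ for which some $u\in\cR_0$ satisfies $u^\pm=\mathrm B_\kappa F$ near $0$. By (H2) this $u$ is unique, and we denote it by $\iota_\kappa(F)$. Then $\cA_\kappa$ is a ring closed under $\vartheta$, and $\iota_\kappa\colon\cA_\kappa\to\cR_0$ is a ring morphism commuting with $\vartheta$. If $F\in\cE_\kappa$, then $\mathrm B_\kappa F$ converges to a real-analytic function on all of $(0,\infty)$. Therefore
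\begin{equation}\label{eq:constants}
\cE_\kappa\subseteq\cA_\kappa,\qquad \iota_\kappa(F)^+=\iota_\kappa(F)^-\quad\text{for $F\in\cE_\kappa$.}
\end{equation}

\section{Stokes Families}\label{sec:stokes}

\noindent
In this section $\kappa>0$ is fixed and $\iota=\iota_\kappa$. Let $\cR$ be the ring of formal sums $u=\sum_{\omega\geq0}u_\omega$ with \textbf{components} $u_\omega\in\cR_\omega$, such that each bounded set contains only finitely many $\omega$ with $u_\omega\neq0$. The product is given by convolution, and $\vartheta$ acts on each component. The locally finite sums
$$\Sigma^\pm u:=\sum_\omega u_\omega^\pm$$
define ring morphisms $\Sigma^\pm\colon\cR\to\cB$ which commute with $\vartheta$. They are injective: if $\omega$ is least with $u_\omega\neq0$, then $\omega$ lies in the support of $\Sigma^\pm u$.

Let $\cR\langle m\rangle$ be the ring of those $\Phi=\sum_j\Phi_jm^j\in\cR[[m]]$ such that, for each $c$, only finitely many components $\Phi_{j,\omega}$ with $j\in\N$ and $\omega\leq c$ are non-zero. The component of $\Phi$ at any $\omega$ is then a polynomial in $m$. So we have evaluation morphisms $\Phi\mapsto\Phi(n)\in\cR$ for $n\in\N$, and $\Phi=0$ if all $\Phi(n)$ vanish.

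\begin{definition}
A \textbf{Stokes family of level $\kappa$} for $F\in\cA_\kappa$ is an element $\Phi$ of $\cR\langle m\rangle$ such that $\Phi_0=\iota(F)$, $\Phi_{j,0}=0$ for $j>0$, and
\begin{equation}\label{eq:stokes}
\Sigma^+\Phi(n)=\Sigma^-\Phi(n+1)\qquad\text{for all $n\in\N$.}
\end{equation}
It has \textbf{finite type} if each $\Phi_j$ has only finitely many non-zero components.
\end{definition}

In \'Ecalle's language, $\Phi(n)$ is the image of $F$ under the $n$th power of the Stokes automorphism, and the components of $\Phi_1$ are the alien derivatives of $F$. Our criterion is the following.

\begin{theorem}\label{thm:criterion}
If $F\in\cA_\kappa$ is differentially algebraic over $\cE_\kappa$, then every Stokes family of level $\kappa$ for $F$ has finite type.
\end{theorem}

We first treat linear equations.

\begin{lemma}\label{lem:linear}
Let $A_0,\dots,A_r\in\cA_\kappa$, not all zero. Then the operator
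$$Lv:=\sum_{i=0}^r\iota(A_i)*\vartheta^iv$$
is injective on $\cR_\omega$ for all but at most $r$ values of $\omega>0$.
\end{lemma}

\begin{proof}
For $A_i\neq0$ let $a_iz^{n_i}$ be the lowest term of $A_i$. Let $\nu$ be the maximum of the numbers $i-\kappa n_i$, and put
$$Q(X):=\sum_{i-\kappa n_i=\nu}a_i(X/\kappa)^i.$$
This is a non-zero polynomial of degree at most $r$. Suppose that $\omega>0$, $Q(\omega)\neq0$, $v\in\cR_\omega$ and $Lv=0$. We show that $v=0$.

Take $\delta>0$ small, and let $\beta_i$ be the restriction of the measure $\mathrm B_\kappa A_i$ to $[0,\delta]$. By flabbiness there is a hyperfunction $v_1$, supported in $[\omega,\omega+\delta]$, which agrees with $v^+$ on $(-\infty,\omega+\delta)$. Then $\sum_i\beta_i*\vartheta^iv_1$ has compact support in $[\omega+\delta,\infty)$. Write $\cL v_1=e^{-\omega x}U$ and $\partial=d/dx$. In the sector $\abs{\arg x}\leq\pi/4$, (L2) gives $\abs{U(x)}\leq e^{o(\abs x)}$ and
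$$\Big|\sum_i(\cL\beta_i)\cdot\big(\kappa^{-1}x(\omega-\partial)\big)^iU\Big|\leq e^{-\delta\re x+o(\abs x)}.$$
By Watson's lemma, $\cL\beta_i=a_ix^{-\kappa n_i}(1+o(1))$ in this sector if $A_i\neq0$. Dividing by $x^\nu$ we obtain
$$\Big|Q(\omega-\partial)U+\sum_{i=0}^ro(1)\,U^{(i)}\Big|\leq e^{-\delta\re x+o(\abs x)}.$$
The coefficient of $U$ on the left tends to $Q(\omega)\neq0$. Hence there is a constant $C$ such that, for all large $x$ in the sector,
\begin{equation}\label{eq:ineq}
\abs{U(x)}\leq C\sum_{i=1}^r\abs{U^{(i)}(x)}+e^{-\delta\re x/2}.
\end{equation}

Choose $\rho>0$ with $C\sum_{i=1}^ri!\,\rho^{-i}\leq\frac12$. For large real $X$ put $N:=\lfloor X/(2\rho)\rfloor$ and
$$M_l:=\max\big\{\abs{U(x)}:\abs{x-X}\leq l\rho\big\}\qquad(0\leq l\leq N).$$
These discs lie in the sector and in the half-plane $\re x\geq X/2$. By \eqref{eq:ineq} and Cauchy's estimates, $M_l\leq\frac12M_{l+1}+e^{-\delta X/4}$ for $l<N$. Thus
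$$\abs{U(X)}=M_0\leq2^{-N}M_N+2e^{-\delta X/4}.$$
Since $M_N\leq e^{o(X)}$, the function $U$ is exponentially small. By (L1) and (L2), $v_1$ vanishes near $\omega$. So does $v^+$, and hence $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We have $z^iF^{(i)}=\vartheta(\vartheta-1)\cdots(\vartheta-i+1)F$. Multiplying an ADE for $F$ by a power of $z$, we therefore obtain a non-zero $P\in\cE_\kappa[Y_0,\dots,Y_r]$ with $P(F,\vartheta F,\dots,\vartheta^rF)=0$. Take such a $P$ of least total degree. Then the series
$$A_i:=\frac{\partial P}{\partial Y_i}(F,\vartheta F,\dots,\vartheta^rF)\in\cA_\kappa$$
are not all zero. Let $L$ be the corresponding operator from Lemma~\ref{lem:linear}.

For $u$ in $\cR$ or $\cR\langle m\rangle$, let $P[u]$ be the result of applying $\iota$ to the coefficients of $P$ and substituting $\vartheta^iu$ for $Y_i$. Let $\Phi$ be a Stokes family for $F$. Then $P[\Phi(0)]=0$, and \eqref{eq:constants} and \eqref{eq:stokes} give
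$$\Sigma^-P[\Phi(n+1)]=\Sigma^+P[\Phi(n)].$$
As $\Sigma^-$ is injective, $P[\Phi(n)]=0$ for all $n$ by induction. Hence $P[\Phi]=0$.

For $j>0$ the coefficient of $m^j$ in $P[\Phi]$ has the form $L\Phi_j+\Psi_j$, where $\Psi_j$ is a polynomial over $\cR_0$ in the elements $\vartheta^i\Phi_l$ with $0<l<j$. Assume inductively that these $\Phi_l$ have finitely many non-zero components. Then so does $\Psi_j$. Hence $L\Phi_{j,\omega}=0$ for all but finitely many $\omega$, and by the lemma $\Phi_{j,\omega}=0$ for all but finitely many $\omega$.
\end{proof}

\section{Factorial Weights}\label{sec:weights}

\noindent
The map $F\mapsto F\wt s$ is not multiplicative, and it does not preserve differential algebraicity. Condition \eqref{eq:stokes}, however, is linear, and it does survive. For the related fact that summability is preserved by moment transforms, see \cite{Balser}.

\begin{theorem}\label{thm:transfer}
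Let $\kappa>0$ and $\kappa':=\kappa+s>0$. Suppose that $F\in\cA_\kappa$ has no constant term and has a Stokes family of level $\kappa$ which is not of finite type. Then $F\wt s\in\cA_{\kappa'}$, and $F\wt s$ has a Stokes family of level $\kappa'$ which is not of finite type.
\end{theorem}

The point is that, in a logarithmic coordinate, $\mathrm B_{\kappa'}F\wt s$ is a convolution of $\mathrm B_\kappa F$ with a kernel having a single singular point.

\subsection*{The kernel}
The function
$$\mu(x):=\frac{\Gamma(\kappa x)\,\Gamma(x+1)^s}{\Gamma(\kappa'x)},$$
taken positive for $x>0$, is holomorphic and zero-free on $\C\setminus(-\infty,0]$. Put $\ell:=\kappa'\log\kappa'-\kappa\log\kappa$. By Stirling's formula, $e^{\ell x}\mu(x)\sim Cx^{s/2}$ as $x\to\infty$ with $\abs{\arg x}\leq\frac{3\pi}4$, for some $C>0$. Fix an integer $N\geq2+\abs s/2$. Then
$$\mu_1(x):=x^{-N}e^{\ell x}\mu(x),\qquad\mu_2(x):=x^{-N}e^{-\ell x}/\mu(x)$$
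are $O(\abs x^{-2})$ at infinity in this sector. For $j=1,2$ let
$$K_j(y):=\frac1{2\pi i}\int_{\re x=1/2}e^{xy}\mu_j(x)\,dx.$$
The function $K_j$ is continuous, vanishes for $y\leq0$, is $O(e^{y/2})$, and has Laplace transform $\mu_j$ on $\re x>\frac12$. As $\mu_1\mu_2=x^{-2N}$, we get
\begin{equation}\label{eq:inverse}
K_1^{(N)}*K_2^{(N)}=\delta_0.
\end{equation}
For $y>0$ we may bend the path of integration into the two rays $\frac12+e^{\pm3\pi i/4}[0,\infty)$. This shows that $K_1$ extends holomorphically to $\abs{\arg y}<\pi/4$, with
\begin{equation}\label{eq:kernel}
K_1(y)=O(e^{\re y/2})\qquad\text{uniformly for $\abs{\arg y}<\pi/4$.}
\end{equation}
In particular $(K_1,K_1)\in\cR_0$.

Let $\cM\supseteq\cB$ be the space of hyperfunctions $u(y)$ on $\R$ which, on some half-line $y<y_0$, are given by a convergent series $\sum_{n\geq1}u_ne^{ny}$.

\begin{lemma}\label{lem:T}
There is a linear map $T\colon\cM\to\cM$ with the following properties.
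\begin{enumerate}
\item If $u=\sum u_ne^{ny}$ near $-\infty$, then $Tu=\sum\mu(n)u_ne^{ny}$ near $-\infty$.
\item If $u$ is upper on $\R$, then so is $Tu$, and likewise for ``lower.''
\item If $u$ vanishes on $(-\infty,c)$, then $Tu$ vanishes on $(-\infty,c+\ell)$.
\item For each $c\in\R$, $T$ maps $\cR_c$ injectively into $\cR_{c+\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $u$ and $y_0$ as above, choose $y_1<y_0$. Write $u=v+w$, where $v$ is the function equal to $u$ on $(-\infty,y_1]$ and to $0$ elsewhere; so $w\in\cB$. Put
$$K_1*u:=K_1*v+K_1*w,\qquad (K_1*v)(y):=\int_{-\infty}^{y_1}K_1(y-\eta)v(\eta)\,d\eta.$$
The integral converges because $v(\eta)=O(e^\eta)$. The sum does not depend on $y_1$, since convolution in $\cB$ extends that of locally integrable functions. Define
$$(Tu)(y):=(K_1*u)^{(N)}(y-\ell).$$

For $y<y_1$, termwise integration gives $K_1*u=\sum\mu_1(n)u_ne^{ny}$, and (1) follows. By \eqref{eq:kernel}, $K_1*v$ is real-analytic on $(y_1,\infty)$. If $u$ is upper on $\R$, then $w$ is upper outside $\{y_1\}$, and so is $K_1*w$ by (H3). Thus $K_1*u$ is upper on $(y_1,\infty)$ for every $y_1<y_0$. The same holds for ``lower,'' which proves (2). On $\cB$, the map $T$ is convolution with $K_1^{(N)}$ followed by translation by $\ell$. So (3) and (4) follow from (H3) and \eqref{eq:inverse}.
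\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $\cM_\kappa$ be the space of hyperfunctions on $\R$, supported in $[0,\infty)$, which near $0$ are given by a convergent series $\sum_{n\geq1}u_nt_+^{\kappa n-1}$. Restricting to $(0,\infty)$, multiplying by $t$ and substituting $t=e^{y/\kappa}$ identifies $\cM_\kappa$ with $\cM$. By (H1) it also identifies $\cR_\omega$ with $\cR_{\kappa\log\omega}$ for $\omega>0$. Doing the same for $\kappa'$, we regard $T$ as a map $\cM_\kappa\to\cM_{\kappa'}$.

Since $\mu(n)/\Gamma(\kappa n)=(n!)^s/\Gamma(\kappa'n)$, parts (1) and (2) of the lemma show that $F\wt s\in\cA_{\kappa'}$ and $T\iota_\kappa(F)=\iota_{\kappa'}(F\wt s)$. By (4), for $\omega>0$ the map $T$ embeds $\cR_\omega$ in $\cR_{\omega'}$, where
$$\omega'=\kappa'(\omega/\kappa)^{\kappa/\kappa'}.$$
Here $\omega\mapsto\omega'$ is an increasing bijection of $(0,\infty)$.

Let $\Phi$ be the given family. Applying $T$ to all its components yields an element $T\Phi$ of $\cR\langle m\rangle$. By linearity and (3), $\Sigma^\pm(T\Phi)(n)=T\,\Sigma^\pm\Phi(n)$ for every $n$. So $T\Phi$ is a Stokes family of level $\kappa'$ for $F\wt s$, and $(T\Phi)_j$ has as many non-zero components as $\Phi_j$, for each $j>0$.
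\end{proof}

\section{Horn Maps and Their Iterative Logarithms}\label{sec:horn}

\noindent
In this section and the next, $f=z+bz^{p+1}+\cdots$ is a convergent unitary series with $b\neq0$.

\subsection*{Fatou coordinates}
Let $d_j=d_0+j\pi/p$ ($j\in\Z$) be the directions in which $bz^p$ is real. They are alternately attracting ($bz^p<0$) and repelling. By a function \textbf{on} an open interval of directions we mean one which is holomorphic for $\arg z$ in any compact subinterval and $\abs z>0$ small enough; estimates are understood to be uniform on such subsectors. We use the following classical results of Leau, Fatou, Birkhoff, \'Ecalle and Voronin. See \cite[Section~21]{IY}, \cite{Malgrange} and \cite[Section~10]{Milnor}.

\begin{itemize}
\item[(F1)] There are functions $\phi_j$ on $(d_{j-1},d_{j+1})$ with $\phi_j\circ f=\phi_j+1$, such that $h_j:=1/\phi_j'$ has asymptotic expansion $f_*$, and $h_{j+2p}=h_j$. In particular $\phi_j\sim-1/(pbz^p)$.
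\item[(F2)] Fix $j$. Let $\gamma=\pm2\pi i$ be such that $\gamma/(bz^p)>0$ on the ray bisecting $(d_j,d_{j+1})$. Put $\phi_-:=\phi_j$, $\phi_+:=\phi_{j+1}$ and $q_\pm:=\exp(\gamma\phi_\pm)$. After adding a constant to $\phi_+$, there is a convergent unitary series $\psi(w)$ such that
$$q_+=\psi(q_-)\quad\text{and}\quad\phi_+-\phi_-\to0\qquad\text{on $(d_j,d_{j+1})$.}$$
\item[(F3)] If $d_j$ is attracting, then $\phi_j$ maps an attracting petal $\cP$ conformally onto a right half-plane. The orbit of any sufficiently small point of a closed subsector of $(d_{j-1},d_{j+1})$ stays in the domain of $\phi_j$ and enters $\cP$. Orbits in $\cP$ tend to $0$ in the direction $d_j$.
\end{itemize}
The $2p$ series $\psi$ in (F2) are the \textbf{horn maps} of $f$. They are determined up to linear conjugacy.

\subsection*{Horn maps of meromorphic functions}
It is a familiar principle that horn maps of globally defined functions have natural boundaries; see, for example, \cite{Ecalle,Epstein}. We combine the argument behind it with Rad\'o's theorem \cite[Chapter~12]{Rudin}: a continuous function on a domain which is holomorphic outside its zero set is holomorphic.

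\begin{prop}\label{prop:horn}
Suppose that $f$ is meromorphic in $\C$ and not a M\"obius transformation. Then for every horn map $\psi$ of $f$, the series $\psi_*$ is not rational.
\end{prop}

\begin{proof}
The Julia set $J$ of $f$ is perfect and contains the parabolic point $0$; see \cite{Milnor} for rational $f$ and \cite{Bergweiler} for transcendental $f$. So every open set which meets $J$ contains uncountably many points of $J$.

Of the directions $d_j$, $d_{j+1}$ in (F2), let $d$ be the attracting and $\tilde d$ the repelling one. Denote the corresponding functions by $\phi$, $q$ and $\tilde\phi$, $\tilde q$. Let $\cP$ be the petal for $d$, and let $A\subseteq\C\setminus J$ be the open set of points whose orbit enters $\cP$. The equation $\phi\circ f=\phi+1$ extends $\phi$, and hence $q=\exp(\gamma\phi)$, holomorphically to $A$. For small $r$, the function $\tilde q$ is holomorphic in
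$$\Pi:=\Big\{z:0<\abs z<r,\ \abs{\arg z-\tilde d}<\frac{3\pi}{4p}\Big\}.$$
By (F3), some component $W$ of $\Pi\cap A$ contains an initial segment of the ray bisecting $(d_j,d_{j+1})$.

Suppose that $\psi_*$ is rational. Put $R:=\psi_*$ if $\psi_*\neq0$, and $R:=1$ if $\psi_*=0$, in which case $\psi=w$. In both cases $R\circ\psi=\psi'R$, by \eqref{eq:Jab}. Hence $q_+'/R(q_+)=q_-'/R(q_-)$, and by analytic continuation
\begin{equation}\label{eq:ode}
q'=G\cdot R(q)\quad\text{in $W$,}
\end{equation}
where $G:=\tilde q'/R(\tilde q)$ is meromorphic in $\Pi$. Let $Y$ be the finite set consisting of $0$, $\infty$ and the poles of $R$.

\smallskip
\emph{Claim. If $z_0\in\Pi\cap\partial W$ is not a pole of $G$, then all cluster values of $q|_W$ at $z_0$ lie in $Y$.}

Otherwise there are $z_n\in W$ with $z_n\to z_0$ and $q(z_n)\to w_0\notin Y$. By Cauchy's existence theorem there is $\rho>0$ such that, for all large $n$, the solution of \eqref{eq:ode} with value $q(z_n)$ at $z_n$ is holomorphic in the disc $\Delta$ of radius $\rho$ about $z_n$, and takes values in $\{w:\abs{w-w_0}<\abs{w_0}/2\}$. Fix $n$ so large that also $z_0\in\Delta$. Taking a logarithm, we obtain a bounded holomorphic function $\phi_0^*$ in $\Delta$ which agrees with $\phi$ near $z_n$.

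For large $N\in\N$, the map
$$\xi:=(\phi|_{\cP})^{-1}\circ(\phi_0^*+N)\colon\Delta\to\cP$$
is defined, and it agrees with the $N$th iterate of $f$ near $z_n$. That iterate is meromorphic outside a closed countable set, whose complement in $\Delta$ is connected. So it agrees with $\xi$ on this complement. Thus $\Delta\setminus A$ is countable, and therefore $\Delta\cap J=\emptyset$. Consequently the iterate is defined and equal to $\xi$ throughout $\Delta$, and $z_0\in A$. This is impossible for a point of $\Pi$ on the boundary of a component of $\Pi\cap A$. The claim is proved.

\smallskip
Let $H$ be a non-zero rational function vanishing on $Y$, and let $z_0$ be as in the claim. The function equal to $H(q)$ in $W$ and to $0$ outside $W$ is continuous in a small disc about $z_0$, by the claim. By Rad\'o's theorem it is holomorphic there. It is not identically zero, since $q$ is not constant in $W$. So $z_0$ is an isolated point of $\Pi\setminus W$.

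It follows that $\Pi\cap\partial W$ is countable. Then $\Pi\setminus\partial W$ is connected, hence equal to $W$, and so $\Pi\setminus A$ is countable. If $p>1$, this contradicts (F3): the sector $\Pi$ contains a non-empty open set of points whose orbits tend to $0$ in the other attracting direction adjacent to $\tilde d$. If $p=1$, then $\Pi\cup A$ contains a punctured neighborhood of $0$. So $J$ is countable near $0$, which is again a contradiction.
\end{proof}

\subsection*{A formal lemma}
For fractional iterates we shall need to measure how far a horn map is from commuting with a linear map. Given a unitary series $\psi$ and $\lambda\in\C\setminus\{0\}$, put
\begin{equation}\label{eq:chi}
\chi_m(w):=\lambda^{-1}\psi^{[-m]}\big(\lambda\psi^{[m]}(w)\big)\in\C[m][[w]]\subseteq\C[[m,w]].
\end{equation}

\begin{lemma}\label{lem:formal}
If $\chi_m\in\C[w][[m]]$, then $\psi(\lambda w)=\lambda\psi(w)$ or $\psi_*$ is rational.
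\end{lemma}

\begin{proof}
Put $\tilde\psi(w):=\lambda^{-1}\psi(\lambda w)$, so that $\chi_m=\tilde\psi^{[-m]}\circ\psi^{[m]}$. Define
$$D_0:=\psi_*-\tilde\psi_*,\qquad D_{j+1}:=\psi_*D_j'-\psi_*'D_j.$$
By \eqref{eq:Jab}, the derivative of $(D_j\circ\psi^{[m]})/(\psi^{[m]})'$ with respect to $m$ is the same expression with $D_{j+1}$ in place of $D_j$. Also by \eqref{eq:Jab}, $\partial_m\chi_m=\big((\tilde\psi^{[-m]})'D_0\big)\circ\psi^{[m]}$. Hence
$$\frac{\partial_m\chi_m}{\chi_m'}=\frac{D_0\circ\psi^{[m]}}{(\psi^{[m]})'}=\sum_{j\geq0}\frac{m^j}{j!}D_j.$$
As $\chi_0'=1$, the left side lies in $\C[w][[m]]$. So all $D_j$ are polynomials.

If $D_0=0$, then $\psi=\tilde\psi$. If $D_0\neq0$ and $D_1=0$, then $\psi_*$ is a constant multiple of $D_0$. Suppose $D_1\neq0$. Since $\psi_*\in w^2\C[[w]]$, the polynomial $D_1$ vanishes at $0$ to higher order than $D_0$, and so $D_0'D_1-D_1'D_0\neq0$. The identity
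$$\psi_*\cdot(D_0'D_1-D_1'D_0)=D_1^2-D_0D_2$$
now shows that $\psi_*$ is rational.
\end{proof}

\section{Differential Transcendence of Iterates and Their Logarithms}\label{sec:proof}

\noindent
We deduce Theorem~\ref{thm:main} from a statement about arbitrary convergent $f$.

\begin{theorem}\label{thm:local}
Let $\psi$ be a horn map of $f$, let $a\in\C$, and let $s>-1/p$.
\begin{enumerate}
\item If $\psi_*$ is not a polynomial, then $(f_*)\wt s$ is differentially transcendental over $\cE_{s+1/p}$.
\item If $\psi_*$ is not rational and $\psi$ does not commute with $w\mapsto e^{2\pi ia}w$, then $(f^{[a]})\wt s$ is differentially transcendental over $\cE_{s+1/p}$.
\end{enumerate}
\end{theorem}

\subsection*{Sectorial iterates}
Let $f_j^{[a]}(z)$ be the flow of the vector field $h_j\,d/dz$ from (F1), in complex time $a$. Let $z$ be a small point in a closed subsector of $(d_{j-1},d_{j+1})$, and let $\Delta_z$ be the disc of radius $\epsilon\abs z$ about $z$, where $\epsilon>0$ is small and fixed. In $\Delta_z$ we have $h_j=O(\abs z^{p+1})$. So for some $c>0$ the flow is holomorphic for $\abs a<c\abs z^{-p}$, takes values in $\Delta_z$, and satisfies
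\begin{equation}\label{eq:flow}
\phi_j\big(f_j^{[a]}(z)\big)=\phi_j(z)+a.
\end{equation}
Its $i$th Taylor coefficient in $a$ is $\frac1{i!}(h_j\,d/dz)^iz$, which by Cauchy's estimates has modulus at most $\abs z(\abs z^p/c)^i$. Comparing with \eqref{eq:Jab}, we see that $f_j^{[a]}$ has asymptotic expansion $f^{[a]}$. Note also that $\phi_j$ is injective in $\Delta_z$, since $\Delta_z$ is convex and $\phi_j'\sim1/(bz^{p+1})$ maps it into an open half-plane with $0$ on its boundary.

By (F2), on each closed subsector of $(d_j,d_{j+1})$ we have $h_{j+1}-h_j=O(e^{-\delta\abs z^{-p}})$ for some $\delta>0$. The derivatives $h_j'$ are bounded there. So Gronwall's inequality gives, for some $\delta>0$ and locally uniformly in $a$,
\begin{equation}\label{eq:flat}
f_{j+1}^{[a]}-f_j^{[a]}=O(e^{-\delta\abs z^{-p}}).
\end{equation}
By Cauchy's estimates, the same holds for all derivatives with respect to $a$.

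Recall the theorem of Ramis and Sibuya \cite{Loday}: bounded holomorphic functions on sectors covering a punctured disc, whose differences on the overlaps are $O(e^{-\delta\abs z^{-p}})$, have a common Gevrey asymptotic expansion of order $1/p$. We apply it to the sectors $\abs{\arg z-d_j}<\frac{3\pi}{4p}$, and recover the following well-known fact.

\begin{lemma}\label{lem:gevrey}
The series $f_*$ and $f^{[a]}$ lie in $\cG_{1/p}$. They are the Gevrey asymptotic expansions of order $1/p$ of $h_j$ and $f_j^{[a]}$, respectively, in these sectors.
\end{lemma}

\subsection*{Crossing a Stokes ray}
Now fix $j$, $\gamma$ and $\psi$ as in (F2), and write $-$ and $+$ for the subscripts $j$ and $j+1$. Conjugating $f$ by a map $z\mapsto cz$ replaces each of our series $g\wt s$ by $c^{-1}g\wt s(cz)$, and does not affect the assertions to be proved. So we may assume that the ray bisecting $(d_j,d_{j+1})$ is the positive real axis, and that $\gamma=pb$.

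Put $x:=z^{-p}$. In this variable, functions with subscript $+$ are defined on $(-\frac{3\pi}2,\frac\pi2)$, those with subscript $-$ on $(-\frac\pi2,\frac{3\pi}2)$, and
$$q_\pm=e^{-x+o(\abs x)},\qquad q_+-q_-=O(q_-^2)\quad\text{for real $x\to+\infty$.}$$
Together with the estimates above, this shows that the pairs
\begin{equation}\label{eq:inU}
E:=(e^xq_+,e^xq_-),\qquad h:=(h_+,h_-),\qquad V_i:=\big(\partial_a^if_+^{[a]},\partial_a^if_-^{[a]}\big)\quad(i\in\N)
\end{equation}
belong to $\cU$. Both $h_-$ and $\partial_af_-^{[a]}=h_-\circ f_-^{[a]}$ are asymptotic to $bz^{p+1}$. Hence by Lemma~\ref{lem:pairs},
\begin{equation}\label{eq:nonzero}
\cL^{-1}(e^{-kx}E^kh)\neq0,\qquad\cL^{-1}(e^{-kx}E^kV_1)\neq0\qquad\text{for all $k\in\N$.}
\end{equation}

Let $\chi_m$ be given by \eqref{eq:chi} with $\lambda:=e^{\gamma a}$, and put
$$\sigma_m(w):=\frac{\psi^{[m]}(w)}{w\,(\psi^{[m]})'(w)},\qquad\tau_m(w):=\frac1\gamma\log\frac{\chi_m(w)}w.$$
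We have $\sigma_0=1$ and $\tau_0=0$. By \eqref{eq:Jab}, the coefficient of $m^i$ in either series is divisible by $w^i$. For $m=n\in\N$, both series converge near $w=0$.

\begin{lemma}\label{lem:crossing}
Let $n\in\N$. For small $z>0$, with $q_\pm=q_\pm(z)$,
\begin{align}
h_+(z)\,\sigma_n(q_+)&=h_-(z)\,\sigma_{n+1}(q_-),\label{eq:cross1}\\
f_+^{[a+\tau_n(q_+)]}(z)&=f_-^{[a+\tau_{n+1}(q_-)]}(z).\label{eq:cross2}
\end{align}
\end{lemma}

\begin{proof}
Put $y:=\psi^{[n]}(q_+)=\psi^{[n+1]}(q_-)$. Since $h_\pm=\gamma q_\pm/q_\pm'$, both sides of \eqref{eq:cross1} are equal to $\gamma y/y'$.

Let $z_1,z_2\in\Delta_z$ be the left and right sides of \eqref{eq:cross2}. By \eqref{eq:flow},
$$q_+(z_1)=\lambda\chi_n(q_+)=\psi^{[-n]}(\lambda y),\qquad q_-(z_2)=\lambda\chi_{n+1}(q_-)=\psi^{[-n-1]}(\lambda y).$$
Thus $q_-(z_1)=q_-(z_2)$, that is, $\phi_-(z_1)-\phi_-(z_2)\in\Z$. By \eqref{eq:flow} and (F2), both $\phi_-(z_1)$ and $\phi_-(z_2)$ are $\phi_-(z)+a+o(1)$. So they are equal for small $z$, and $z_1=z_2$ by injectivity.
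\end{proof}

\subsection*{Proof of Theorem~\ref{thm:local}}
Let $g=f_*$ in case (1) and $g=f^{[a]}$ in case (2). By Theorems~\ref{thm:criterion} and \ref{thm:transfer}, it suffices to show that $g\in\cA_{1/p}$ and that $g$ has a Stokes family of level $1/p$ which is not of finite type.

Using the pairs \eqref{eq:inU}, define $U_{lk}\in\cU$ for $l,k\in\N$ by the formal identity
$$\sum_{l,k}U_{lk}\,m^lw^k=
\begin{cases}
\sigma_m(w)\,h&\text{in case (1),}\\[3pt]
\sum_{i\geq0}\frac1{i!}\,\tau_m(w)^i\,V_i&\text{in case (2).}
\end{cases}$$
Then $U_{lk}=0$ if $l>k$ or $l=0<k$. Put
$$\Phi_{l,k}:=\cL^{-1}(e^{-kx}E^kU_{lk})\in\cR_k.$$
These are the components of an element $\Phi$ of $\cR\langle m\rangle$, with $\Phi_0=\Phi_{0,0}$ and $\Phi_{l,0}=0$ for $l>0$.

By Lemma~\ref{lem:gevrey}, both members of $U_{00}$ have Gevrey expansion $g$ of order $1/p$ on the ray $z>0$. So does the Laplace transform of $\mathrm B_{1/p}g$ truncated to a short interval $[0,\delta]$, and two functions with the same such expansion differ by an exponentially small function of $x$; see \cite{Balser,Loday}. By (L1) and (L2) we conclude that $g\in\cA_{1/p}$ and $\Phi_0=\iota_{1/p}(g)$.

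Let $n,N\in\N$. Expand the two sides of \eqref{eq:cross1} or \eqref{eq:cross2} to order $N$ in the arguments $q_+$ and $q_-$ of $\sigma$ or $\tau$. The remainders are $O(q_\pm^{N+1})$, because $h_\pm(z)$ and $f_\pm^{[a']}(z)$ stay bounded as $z\to0$, uniformly for $\abs{a'-a}\leq1$. Hence
$$\sum_{l\leq k\leq N}\Big(n^l\,q_+^k\,(U_{lk})_+-(n+1)^l\,q_-^k\,(U_{lk})_-\Big)=O(e^{-Nx})\qquad(x\to+\infty).$$
By (L1), $\Sigma^+\Phi(n)$ and $\Sigma^-\Phi(n+1)$ agree on $(-\infty,N)$. As $N$ is arbitrary, $\Phi$ is a Stokes family for $g$.

In case (1), write $\psi_*=\sum_{k\geq1}e_kw^{k+1}$. The coefficient of $m$ in $\sigma_m$ is
$$\psi_*/w-\psi_*'=-\sum_{k\geq1}ke_kw^k.$$
By \eqref{eq:nonzero}, $\Phi_{1,k}\neq0$ whenever $e_k\neq0$. This happens for infinitely many $k$, so $\Phi$ is not of finite type.

In case (2), suppose that $\Phi$ has finite type, and write $\tau_m=\sum_{l\geq1}t_l(w)m^l$. We show by induction that each $t_l$ is a polynomial. If $t_1,\dots,t_{l-1}$ are polynomials, then so is the coefficient of $m^l$ in $\tau_m^i$ for $i\geq2$, and this coefficient vanishes for $i>l$. Hence for large $k$ we have $U_{lk}=t_{lk}V_1$, where $t_{lk}$ is the coefficient of $w^k$ in $t_l$. By \eqref{eq:nonzero}, $t_{lk}=0$ for large $k$, which completes the induction. It follows that $\chi_m=w\exp(\gamma\tau_m)\in\C[w][[m]]$. Since $\lambda=e^{\pm2\pi ia}$, Lemma~\ref{lem:formal} contradicts the hypothesis of (2). \qed

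\subsection*{Proof of Theorem~\ref{thm:main}}
Lemma~\ref{lem:gevrey} gives $g\wt s\in\cG_{s+1/p}$. By Proposition~\ref{prop:horn}, no horn map of $f$ has a rational iterative logarithm. So Theorem~\ref{thm:local} settles the case $g=f_*$. It also settles the case $g=f^{[a]}$, unless every horn map commutes with $w\mapsto e^{2\pi ia}w$.

Suppose that they all do. As they differ from the identity, $e^{2\pi ia}$ is a root of unity, so $a\in\Q$. Moreover $\tau_1=0$ for every $j$. Then \eqref{eq:cross2} with $n=0$ and the identity theorem give $f_{j+1}^{[a]}=f_j^{[a]}$ on $(d_j,d_{j+1})$. Thus the $f_j^{[a]}$ glue to a bounded holomorphic function in a punctured disc, and $f^{[a]}$ converges. This case is excluded in the theorem. \qed

\section{The Generating Functions of the Shadrin--Zvonkine Sequence}\label{sec:SZ}

\noindent
We now take $f=e^z-1$. Then $p=1$ and $f_*=\sum c_nz^n/n!$ by \cite[Section~7]{A}. For $r\in\R$ put
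$$C_r:=\sum_{n\geq1}c_n\frac{z^n}{(n!)^r}=(f_*)\wt{1-r},$$
so that $C_0$ is the ogf and $C_1$ the egf of \eqref{eq:S}. Theorem~\ref{thm:main} and Corollary~\ref{cor:indep} yield:

\begin{cor}
For each $r<2$, the series $C_r$ is differentially transcendental over $\cE_{2-r}$. The family $(C_r)_{r<2}$ is differentially independent over $\C\{z\}$. In particular, the ogf of \eqref{eq:S} satisfies no ADE over $\C\{z\}$, even after the egf and its derivatives are adjoined to the coefficients.
\end{cor}

\subsection*{The matrix of Shadrin and Zvonkine}
The conjecture proved in \cite{A} says that the numbers $\alpha_{d,d+k}$ of \cite{SZ} are given by $\alpha_{d,d+k}=c_{k+1}\binom{d+k+1}{k+1}$ for $k>0$. Consequently
$$z\sum_{k>0}\alpha_{d,d+k}z^k=\frac1{d!}\big(z^dC_0\big)^{(d)}.$$
An ADE for the left side would give one for $C_0$. So the ogf of every row of the matrix $(\alpha_{ij})$ is differentially transcendental over $\cE_2$.

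\subsection*{Powers of the Stirling matrix}
Let $S$ be the triangular matrix of Stirling numbers of the second kind, indexed as in \cite{A}. It is the iteration matrix of $f$, and the entries of $S^a:=\exp(a\log S)$ satisfy $\sum_n(S^a)_{1n}z^n/n!=f^{[a]}$. Baker \cite{Baker} showed that this series diverges for every real $a\notin\Z$. Hence Theorem~\ref{thm:main} applies to all $a\in\C\setminus\Z$, and Corollary~\ref{cor:indep} gives:

\begin{cor}
For $a\in\C\setminus\Z$, the fractional iterate $(e^z-1)^{[a]}$ and the series $\sum_n(S^a)_{1n}z^n$ are differentially independent over $\C\{z\}$.
\end{cor}

For $r\geq2$ the series $C_r$ converges. Our method does not decide whether it is then differentially transcendental over $\C[z]$.

\end{document}
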